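\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tcp}{L^1(\hil)^+}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sspan}{span}
\DeclareMathOperator{\re}{Re}

\title{Admissible weights for frames of subspaces}
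\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruiz and Stojanoff gave a sufficient condition for the image of an orthonormal basis of subspaces under a surjective operator to be a fusion frame with suitable weights. They also asked which sequences of subspaces admit such weights. For finite dimensional subspaces of a separable Hilbert space, we prove that weights exist if and only if a uniform dominated convergence inequality holds for positive trace class operators. We also find an exact formula for the infimum of the ratio of the frame bounds. For subspaces of arbitrary dimension we give a necessary and sufficient condition in terms of resolutions of the identity, again with the exact ratio. Finally, we show that the first criterion cannot be extended to infinite dimensional subspaces: in that setting no Borel condition on the operator is equivalent to the existence of weights.
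\end{abstract}

\noindent{\bf Keywords:} frames of subspaces, fusion frames, weighted frames, trace class operators, analytic sets.

\medskip
\noindent{\bf 2020 AMS Subject Classifications:} Primary 42C15; Secondary 47A05, 47B10, 03E15.

\section{Introduction}

Let $\cW=\{W_i\}_{i\in\N}$ be a sequence of closed subspaces of a separable Hilbert space $\hil$, with orthogonal projections $P_i$. A bounded sequence $w$ of positive numbers is \emph{admissible} for $\cW$ if there are $A,B>0$ such that
\begin{equation}\label{FS}
A\|f\|^2\le\sum_i w_i^2\,\|P_if\|^2\le B\|f\|^2\qquad\text{for every } f\in\hil .
\end{equation}
In this case $(w_i,W_i)_{i\in\N}$ is a \emph{frame of subspaces}, or \emph{fusion frame}, in the sense of Casazza and Kutyniok \cite{CK}; see \cite{Sur} for a survey. We write $\cP(\cW)$ for the set of admissible weights, and
\[
\kappa(\cW)=\inf\{B/A:\ \eqref{FS}\text{ holds for some } w\in\cP(\cW)\},\qquad \inf\varnothing=\infty .
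\]

Let $\cE=\{E_i\}$ be an orthonormal basis of subspaces of a Hilbert space $\cK$, and let $T\in L(\cK,\hil)$ be surjective. The main theorem of Ruiz and Stojanoff \cite[Thm.~3.6]{RS} gives explicit admissible weights for $T\cE=\{T(E_i)\}$ provided that
\begin{equation}\label{rho}
\rho:=\inf_{i:\ TP_{E_i}\ne0}\ \frac{\gamma(TP_{E_i})}{\|TP_{E_i}\|}>0 ,
\end{equation}
where $\gamma$ is the reduced minimum modulus. Their examples, with $\dim E_i=2$, show that \eqref{rho} is not necessary and that it cannot simply be omitted. They single out the study of $\cP(\cW)$, and in particular the question of when it is nonempty, as the central problem of the theory.

Further sufficient conditions, for images of fusion frames, were given in \cite{CR}. Weights that produce tight frames are studied in \cite{KOPT} for vectors and in \cite{AAA} for subspaces. For finite frames, Casazza and Chen \cite{CC} reduced the minimization of $B/A$ to a convex program. When the $W_i$ are lines, the existence of weights is Problem P2 of Balazs, Corso and Stoeva \cite{BCS}. The strongest result that we know in that case is due to Tselishchev \cite{Ts}: a sequence of vectors can be rescaled to a frame if and only if there are coefficient functionals that make it an unconditional Schauder frame. The direct analogue for subspaces fails already in dimension two (Remark \ref{lines}).

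The purpose of this work is to replace \eqref{rho} by conditions that are both necessary and sufficient. For positive trace class operators $X,Y$, write $X\preceq Y$ if $\tr(P_iX)\le\tr(P_iY)$ for all $i$. Our main result (Theorem \ref{main}) says that, if every $W_i$ is finite dimensional, then $\cP(\cW)\neq\varnothing$ if and only if there is $C>0$ such that
\begin{equation}\label{DC}
\left.\begin{array}{l} X_n\preceq Z+Y_n\ \text{ for all } n\\[2pt] \lim_n\tr(P_iX_n)=0\ \text{ for all } i\end{array}\right\}
\ \Longrightarrow\ \limsup_n\tr X_n\le C\,\limsup_n\tr Y_n ,
\end{equation}
for all positive trace class operators $Z,X_n,Y_n$. The theorem also computes $\kappa(\cW)$ exactly, both from such inequalities and from finite semidefinite programs. No bound on the dimensions is assumed, and no dual system has to be found. As far as we know, the result is new even for lines.

It is natural to ask whether the hypothesis $\dim W_i<\infty$ can be removed. We prove that it cannot. For infinite dimensional subspaces \eqref{DC} is not sufficient, and no Borel, or even coanalytic, condition on $T$ is equivalent to $\cP(T\cE)\ne\varnothing$ (Theorem \ref{tree}). What remains possible is a criterion that asks for an auxiliary object, and Theorem \ref{general} is of this kind. It holds in all dimensions and gives the exact value of $\kappa(\cW)$. It contains both the sufficiency of \eqref{rho} and Tselishchev's characterization. Unlike \cite[Thm.~3.6]{RS}, our theorems produce the weights by a limiting process and not by a closed formula.

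The paper is organized as follows. Section 2 fixes the notation and states the results that we quote. Section 3 treats finite dimensional subspaces, and Section 4 treats subspaces of arbitrary dimension. In Section 5 we prove that there is no Borel criterion in general. Section 6 contains examples, which show that the ingredients of the main theorem are all needed.

\section{Preliminaries and Notations}

Throughout, $\hil$ is a complex, separable, infinite dimensional Hilbert space, and $\one$ is its identity operator. We fix an orthonormal basis $\{e_n\}_{n\in\N}$ and denote by $Q_n$ the projection onto $\sspan\{e_1,\dots,e_n\}$, with $Q_0=0$. For $m>n$ we put $Q_{n,m}=Q_m-Q_n$. The range and the nullspace of $T$ are $R(T)$ and $N(T)$, and $\gamma(T)=\inf\{\|Tx\|:x\in N(T)^\perp,\ \|x\|=1\}$. An \emph{orthonormal basis of subspaces} (OBS) of $\cK$ is a sequence of pairwise orthogonal closed subspaces with dense span.

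\subsection*{Traces and functionals}

We write $\tcp$ for the cone of positive trace class operators, and $x\otimes x$ for the operator $f\mapsto\langle f,x\rangle x$. The trace class is the dual of the space of compact operators, and $L(\hil)$ is the dual of the trace class. The weak* topologies below refer to these dualities. We use the following theorem of Dixmier \cite{Dix}.

\begin{teo}\label{dix}
Every bounded linear functional $\varphi$ on $L(\hil)$ can be written as $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is weak* continuous, $\varphi_2$ vanishes on the compact operators, and $\|\varphi\|=\|\varphi_1\|+\|\varphi_2\|$.
\end{teo}

\subsection*{Weights}

Zero subspaces are allowed, so finite sequences are included. Series of positive operators are understood in the strong sense. The next lemma lets us work with weights that may vanish.

\begin{lem}\label{zero}
If $c_i\ge0$, $a>0$ and $a\one\le\sum_i c_iP_i\le b\one$, then $\kappa(\cW)\le b/a$.
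\end{lem}

\begin{proof}
We may take $c_i=0$ when $W_i=\{0\}$, and then $c_i\le b$ for all $i$. For $\eps>0$, the weights $w_i=(c_i+\eps2^{-i})^{1/2}$ satisfy \eqref{FS} with $A=a$ and $B=b+\eps$.
\end{proof}

\subsection*{Trees}

A \emph{tree} is a set of finite sequences of positive integers that is closed under taking initial segments. The length of $s$ is $|s|$, and $s^\frown q$ is $s$ followed by $q$. A \emph{branch} of a tree is an infinite sequence all of whose finite initial segments belong to the tree. An \emph{antichain} is a set of finite sequences, none of which extends another. The trees form a compact metrizable space $\mathrm{Tr}$ under pointwise convergence of indicator functions. The set of trees that have a branch is complete analytic, and so it is not coanalytic \cite[Thm.~27.1]{Ke}.

\section{Admissible weights for finite dimensional subspaces}

\begin{fed}
Let $\cW$ be a sequence of closed subspaces of $\hil$.
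\begin{enumerate}
\item $\kappa_0(\cW)=\sup\{\tr X:\ X,Y\in\tcp,\ X\preceq Y,\ \tr Y\le1\}$.
\item $\kappa_\infty(\cW)$ is the supremum of $\limsup_n\tr X_n$ over all $Z,X_n,Y_n\in\tcp$ such that
\begin{equation}\label{test}
X_n\preceq Z+Y_n,\quad \tr Y_n\le1\quad\text{for all } n,\qquad \lim_n\tr(P_iX_n)=0\quad\text{for all } i .
\end{equation}
\end{enumerate}
By homogeneity, \eqref{DC} holds with the constant $C>0$ if and only if $\kappa_\infty(\cW)\le C$.
\end{fed}

\begin{fed}
Let $\cC$ be the cone of finite sums $\sum c_iP_i$ with $c_i\ge0$, and suppose that every $W_i$ is finite dimensional. For integers $k\ge0$ and $m>n\ge0$, put
\[
\mu(k,n,m)=\inf\big\{\|S\|+k\tr(SQ_k):\ S\in\cC,\ Q_{n,m}SQ_{n,m}\ge Q_{n,m}\big\},
\]
and let
\[
\mu_0(\cW)=\sup_m\ \mu(0,0,m),\qquad \mu_\infty(\cW)=\sup_k\ \inf_n\ \sup_{m>n}\ \mu(k,n,m).
\]
\end{fed}

If only $P_1,\dots,P_N$ are allowed, the infimum that defines $\mu(k,n,m)$ is a finite semidefinite program. Its value decreases to $\mu(k,n,m)$ as $N\to\infty$. We omit $\cW$ from the notation when it is clear.

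\begin{teo}\label{main}
Let $\cW$ be a sequence of finite dimensional subspaces of $\hil$. Then:
\begin{enumerate}
\item $\kappa(\cW)=\max\{\kappa_0(\cW),\kappa_\infty(\cW)\}=\max\{\mu_0(\cW),\mu_\infty(\cW)\}$.
\item $\cP(\cW)\ne\varnothing$ if and only if $\kappa_\infty(\cW)<\infty$.
\end{enumerate}
In particular, this applies to $\cW=T\cE$ for every OBS $\cE$ of finite dimensional subspaces of $\cK$ and every $T\in L(\cK,\hil)$.
\end{teo}

The proof is divided into four lemmas. The first one does not use finite dimensionality.

\begin{lem}\label{nec}
For every sequence of closed subspaces, $\max\{\kappa_0,\kappa_\infty\}\le\kappa$. Moreover, $\kappa_0=\infty$ implies $\kappa_\infty=\infty$.
\end{lem}

\begin{proof}
Suppose that \eqref{FS} holds. If $X\preceq Y$, then
\[
A\tr X\le\sum_iw_i^2\tr(P_iX)\le\sum_iw_i^2\tr(P_iY)\le B\tr Y ,
\]
so $\kappa_0\le B/A$. If \eqref{test} holds, then for every $N$
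\[
A\tr X_n\le\sum_{i\le N}w_i^2\tr(P_iX_n)+\sum_{i>N}w_i^2\tr(P_iZ)+B .
\]
The series $\sum_iw_i^2\tr(P_iZ)$ converges. Letting $n\to\infty$ and then $N\to\infty$ gives $\kappa_\infty\le B/A$.

If $\kappa_0=\infty$, choose $X_n\preceq Y_n$ with $\tr Y_n\le1/n$ and $\tr X_n\ge n$. Then $\tr(P_iX_n)\le1/n$, so \eqref{test} holds with $Z=0$, and $\kappa_\infty=\infty$.
\end{proof}

In the next three lemmas every $W_i$ is finite dimensional, so that $\cC$ consists of finite rank operators. The first of them is a standard duality argument.

\begin{lem}\label{dual}
$\mu_0\le\kappa_0$ and $\mu_\infty\le\kappa_\infty$.
\end{lem}

\begin{proof}
Let $Q\ne0$ be a finite rank projection, $Z\in\tcp$ and $C>0$. We claim that at least one of the following holds:
\begin{enumerate}
\item[(a)] There are $X,Y\in\tcp$ with $X=QXQ$, $\tr X=C$, $\tr Y\le1$ and $X\preceq Z+Y$.
\item[(b)] There is $S\in\cC$ with $QSQ\ge Q$ and $\|S\|+\tr(SZ)<C$.
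\end{enumerate}
Let $\Omega$ be the set of pairs $(X,Y)$ in $\tcp$ with $X=QXQ$, $\tr X=C$ and $\tr Y\le1$. It is convex and weak* compact. Since $P_i$ is compact, the affine function $h_i(X,Y)=\tr\big(P_i(X-Z-Y)\big)$ is weak* continuous.

Suppose that (a) fails. Then the open sets $\{h_i>0\}$ cover $\Omega$, and so do those with $i\le N$ for some $N$. Thus the compact convex set $(h_1,\dots,h_N)(\Omega)$ does not meet $(-\infty,0]^N$. Strict separation in $\R^N$ gives $c_i\ge0$ with $\sum_{i\le N} c_ih_i>0$ on $\Omega$. Put $S=\sum_{i\le N} c_iP_i$, and let $\lambda$ be the least eigenvalue of $QSQ$ on $R(Q)$. Take $X=C\,x\otimes x$ and $Y=y\otimes y$, where $x\in R(Q)$ is a unit eigenvector for $\lambda$ and $y$ is a unit vector with $Sy=\|S\|y$. We get $C\lambda>\tr(SZ)+\|S\|$. Hence $\lambda>0$ and $S/\lambda$ satisfies (b). This proves the claim.

If $C>\kappa_0$, then (a) fails for $Z=0$ and $Q=Q_m$. So $\mu(0,0,m)<C$ for every $m$, and therefore $\mu_0\le\kappa_0$.

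Now let $0<C<\mu_\infty$. There is $k$ such that for every $n$ we can find $m>n$ with $\mu(k,n,m)>C$. Then (b) fails for $Z=kQ_k$ and $Q=Q_{n,m}$, and (a) provides operators $X_n,Y_n$. They satisfy \eqref{test}, because $\tr(P_iX_n)\le C\|P_i(\one-Q_n)\|\to0$. As $\tr X_n=C$, we get $\kappa_\infty\ge C$.
\end{proof}

Suppose now that $\max\{\mu_0,\mu_\infty\}<C<\infty$. Note that $C>1$, since $\mu_0\ge1$. Let $\cC_C=\{S\in\cC:\|S\|\le C\}$, and let $\cD$ be its weak* closure in $L(\hil)$. This set is convex and weak* compact, and $0\le G\le C\one$ for all $G\in\cD$. Put
\[
z=\frac{C+1}2,\qquad r_0=\frac{C-1}2 .
\]
For selfadjoint $G$, the inequalities $\one\le G\le C\one$ are equivalent to $\|G-z\one\|\le r_0$.

\begin{lem}\label{limits}
There are $G_0,G_1,G_2,\ldots\in\cD$ such that:
\begin{enumerate}
\item $\|G_0-z\one\|\le r_0$.
\item $G_k\to0$ in the weak* topology.
\item For each $k\ge1$ there is $G_k'$ with $\|G_k'-z\one\|\le r_0$ such that $G_k-G_k'$ has finite rank.
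\end{enumerate}
\end{lem}

\begin{proof}
Since $\mu_0<C$, there are $S_m\in\cC_C$ with $Q_mS_mQ_m\ge Q_m$. Any weak* cluster point $G_0$ of this sequence satisfies $\one\le G_0\le C\one$.

Let $k\ge1$. Since $\mu_\infty<C$, there is $n=n_k$ such that, for every $m>n$, some $S_m\in\cC_C$ satisfies $\tr(S_mQ_k)\le C/k$ and $Q_{n,m}S_mQ_{n,m}\ge Q_{n,m}$. Let $G_k$ be a weak* cluster point of these operators. Then
\[
\tr(G_kQ_k)\le C/k\qquad\text{and}\qquad(\one-Q_n)G_k(\one-Q_n)\ge\one-Q_n .
\]
The second inequality gives item 3, with $G_k'=Q_n+(\one-Q_n)G_k(\one-Q_n)$. The first gives $\|G_k^{1/2}e_j\|^2\le C/k$ for $k\ge j$. As the sequence $\{G_k\}$ is bounded, item 2 follows.
\end{proof}

An element of $\cD$ need not be the sum of a series $\sum c_iP_i$, because the coefficients of the approximating sums may escape to infinity (see Example \ref{two}). The next lemma is the key step. It replaces an element of $\cD$ by a finite sum plus a remainder that is weak* small, and it loses almost nothing in the bounds. The argument is in the spirit of the approximation method of Axler, Berg, Jewell and Shields \cite{ABJS}. For $l\ge1$, let $\cG_l\subseteq\cD$ be the convex hull of $\{G_k:k\ge l\}$.

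\begin{lem}\label{glue}
Let $F\in\cC$, $G\in\cD$ and $r\ge r_0$ satisfy $\|F+G-z\one\|\le r$. For every $l\ge1$ and $\delta>0$ there are $S\in\cC_C$ and $\widetilde G\in\cG_l$ such that
\[
\|F+S+\widetilde G-z\one\|<r+\delta .
\]
\end{lem}

\begin{proof}
Otherwise the convex set $F+\cC_C+\cG_l-z\one$ does not meet the open ball of radius $r+\delta$ about $0$. By the Hahn--Banach theorem there is a functional $\varphi$ of norm one on $L(\hil)$ with
\[
\re\varphi(F+S+G_k-z\one)\ge r+\delta\qquad\text{for all } S\in\cC_C,\ k\ge l .
\]
Write $\varphi=\varphi_1+\varphi_2$ as in Theorem \ref{dix}. The operators $F$, $S$ and $G_k-G_k'$ are compact, so
\[
|\varphi_2(F+S+G_k-z\one)|=|\varphi_2(G_k'-z\one)|\le r\|\varphi_2\| .
\]
Therefore $\re\varphi_1(F+S+G_k-z\one)\ge r+\delta-r\|\varphi_2\|$. Let $k\to\infty$, and then let $S\to G$ in the weak* topology. Since $\varphi_1$ is weak* continuous,
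\[
r\|\varphi_1\|\ge\re\varphi_1(F+G-z\one)\ge r+\delta-r\|\varphi_2\| .
\]
This contradicts $\|\varphi_1\|+\|\varphi_2\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{nec} and \ref{dual} give
\[
\max\{\mu_0,\mu_\infty\}\le\max\{\kappa_0,\kappa_\infty\}\le\kappa .
\]
For item 1 it remains to show that $\kappa\le C$ whenever $\max\{\mu_0,\mu_\infty\}<C<\infty$.

Fix $0<\eps<1$, and start with $F_0=0$ and $\widetilde G_0=G_0$. Applying Lemma \ref{glue} with $\delta=\eps2^{-l}$ at step $l$, we obtain $S_l\in\cC_C$ and $\widetilde G_l\in\cG_l$ such that $F_l=S_1+\dots+S_l$ satisfies
\[
\|F_l+\widetilde G_l-z\one\|\le r_0+\eps(1-2^{-l}).
\]
In particular,
\begin{equation}\label{sandwich}
(1-\eps)\one\le F_l+\widetilde G_l\le(C+\eps)\one .
\end{equation}
Write $F_l=\sum_ic_i^{(l)}P_i$, where $c_i^{(l)}\ge0$ is nondecreasing in $l$ and is zero if $W_i=\{0\}$. By \eqref{sandwich}, $c_i=\lim_lc_i^{(l)}\le C+\eps$. By monotone convergence, $\langle F_lf,f\rangle\to\sum_ic_i\|P_if\|^2$ for every $f\in\hil$. Also $\langle\widetilde G_lf,f\rangle\le\sup_{k\ge l}\langle G_kf,f\rangle\to0$. Passing to the limit in \eqref{sandwich}, we get
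\[
(1-\eps)\one\le\sum_ic_iP_i\le(C+\eps)\one .
\]
By Lemma \ref{zero}, $\kappa\le(C+\eps)/(1-\eps)$. Letting $\eps\to0$ proves item 1. Item 2 follows from item 1 and the last assertion of Lemma \ref{nec}.
\end{proof}

For lines we obtain the following answer to Problem P2 of \cite{BCS}.

\begin{cor}
Let $\{f_i\}$ be a sequence in $\hil$. There are $\omega_i>0$ such that $\{\omega_if_i\}$ is a frame for $\hil$ if and only if there is $C>0$ with the following property: $\limsup_n\tr X_n\le C\limsup_n\tr Y_n$ whenever $Z,X_n,Y_n\in\tcp$ satisfy, for every $i$,
\[
\langle X_nf_i,f_i\rangle\le\langle(Z+Y_n)f_i,f_i\rangle\ \text{ for all } n,\qquad \lim_n\langle X_nf_i,f_i\rangle=0 .
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $W_i=\C f_i$.
\end{proof}

Let $\cB=\{T\in L(\cK,\hil):\|T\|\le2\}$, with $\cK$ separable. This is a Polish space in the strong operator topology.

\begin{cor}\label{borel}
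If $\cE$ is an OBS of $\cK$ consisting of finite dimensional subspaces, then $T\mapsto\kappa(T\cE)$ is a Borel function on $\cB$. In particular, $\{T\in\cB:\cP(T\cE)\ne\varnothing\}$ is a Borel set.
\end{cor}

\begin{proof}
The map $T\mapsto TP_{E_i}T^*$ is continuous from $\cB$ to the compact operators with their norm. We have $P_i=\lim_n(TP_{E_i}T^*)^{1/n}$ in norm, so $T\mapsto P_i$ is Borel. Rounding the coefficients upwards shows that $\mu(k,n,m)$ is unchanged if only rational coefficients are allowed. Hence $\mu(k,n,m)$ is a Borel function of $T$, and so is $\kappa=\max\{\mu_0,\mu_\infty\}$.
\end{proof}

\section{Operators and frames in arbitrary dimension}

In this section the $W_i$ are arbitrary closed subspaces.

\begin{fed}
A \emph{resolution} of $\cW$ is a sequence $V=\{V_i\}$ in $L(\hil)$ such that $R(V_i)\subseteq W_i$ and $\sum_iV_if=f$ weakly, for every $f\in\hil$. We put
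\begin{align*}
m(V)&=\sup\Big\{\sum_i\|V_if\|\,\|P_ig\|:\ \|f\|,\|g\|\le1\Big\},\\
M(V)&=\sup\Big\{\sum_i\tr(V_i^*V_iX)^{1/2}\tr(P_iY)^{1/2}:\ X,Y\in\tcp,\ \tr X,\tr Y\le1\Big\}.
\end{align*}
\end{fed}

The comparison of $m$ and $M$ below follows the averaging idea that Tselishchev \cite{Ts} used for rank one operators. As noted there, it goes back to the little Grothendieck theorem (see \cite[Section 5]{Pi}).

\begin{teo}\label{general}
Let $\cW$ be a sequence of closed subspaces of $\hil$. Then:
\begin{enumerate}
\item $\kappa(\cW)=\inf M(V)^2$, where $V$ runs over the resolutions of $\cW$.
\item $m(V)\le M(V)\le\frac4\pi\,m(V)$ for every resolution $V$.
\item $\cP(\cW)\ne\varnothing$ if and only if some resolution $V$ of $\cW$ satisfies
\begin{equation}\label{abs}
\sum_i\|V_if\|\,\|P_ig\|<\infty\qquad\text{for all } f,g\in\hil .
\end{equation}
\end{enumerate}
\end{teo}

\begin{proof}
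1. Suppose that \eqref{FS} holds, and let $S=\sum_iw_i^2P_i$. Then $V_i=w_i^2P_iS^{-1}$ is a resolution, and $\sum_iw_i^{-2}V_i^*V_i=S^{-1}\le A^{-1}\one$. The Cauchy--Schwarz inequality gives $M(V)^2\le B/A$.

Conversely, let $V$ be a resolution with $M=M(V)<\infty$. Put $J=\{i:V_i\ne0\}$ and $J_N=J\cap[1,N]$. Let $\Gamma$ be the closure of the set of points
\[
(x_i,y_i)_{i\in J_N}=\big(\tr(V_i^*V_iX),\ \tr(P_iY)\big)_{i\in J_N},\qquad X,Y\in\tcp,\quad\tr X,\tr Y\le1 .
\]
This set is compact and convex, and $\sum\sqrt{x_iy_i}\le M$ on it. Choose $\delta>0$ so small that
\[
\psi(x,y)=\sum_{i\in J_N}\sqrt{(x_i+\delta)(y_i+\delta)}\le M+\frac1{2N}\qquad\text{on }\Gamma .
\]
Let $(x^0,y^0)$ maximize $\psi$ on $\Gamma$, and put $c_i=\sqrt{(x_i^0+\delta)/(y_i^0+\delta)}$. At this point $\partial\psi/\partial x_i=1/(2c_i)$ and $\partial\psi/\partial y_i=c_i/2$. Since $\Gamma$ is convex, every $(x,y)\in\Gamma$ satisfies
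\[
\sum_{i\in J_N}(c_i^{-1}x_i+c_iy_i)\le\sum_{i\in J_N}(c_i^{-1}x_i^0+c_iy_i^0)\le2\psi(x^0,y^0).
\]
Taking the supremum over $X$ and $Y$, we get
\[
\Big\|\sum_{i\in J_N}c_i^{-1}V_i^*V_i\Big\|+\Big\|\sum_{i\in J_N}c_iP_i\Big\|\le2M+\frac1N .
\]
The numbers $c_i$ depend on $N$, but this inequality keeps them in the interval $[\,\|V_i\|^2/(2M+1),\,2M+1\,]$. A diagonal argument gives limits $c_i>0$, $i\in J$, such that
\[
a=\Big\|\sum_{i\in J}c_i^{-1}V_i^*V_i\Big\|\quad\text{and}\quad b=\Big\|\sum_{i\in J}c_iP_i\Big\|\quad\text{satisfy}\quad a+b\le2M .
\]
For every $f\in\hil$,
\[
\|f\|^2=\sum_{i\in J}\langle V_if,P_if\rangle\le a^{1/2}\|f\|\Big(\sum_{i\in J}c_i\|P_if\|^2\Big)^{1/2}.
\]
So $a^{-1}\one\le\sum_{i\in J}c_iP_i\le b\one$, and Lemma \ref{zero} gives $\kappa\le ab\le M^2$.

\smallskip
2. Operators $X,Y$ of rank one give $m\le M$. For the other inequality it suffices, by monotone convergence, to consider $X$ and $Y$ of finite rank. Write $X=\sum_jx_j\otimes x_j$, and let $\xi=\sum_j\zeta_jx_j$, where the $\zeta_j$ are independent standard complex Gaussian variables. For $U\in L(\hil)$, unitary invariance shows that $\|U\xi\|^2$ is distributed as $\sum_j\lambda_j|\zeta_j|^2$, where $\lambda_j\ge0$ and $\sum_j\lambda_j=\tr(U^*UX)$. The square root is concave and $\mathbb E|\zeta_j|=\sqrt\pi/2$, so
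\[
\mathbb E\|U\xi\|\ge\tfrac{\sqrt\pi}2\,\tr(U^*UX)^{1/2}.
\]
Also $\mathbb E\|\xi\|\le(\tr X)^{1/2}\le1$. Let $\eta$ be built in the same way from $Y$, independently of $\xi$. Taking expectations in $\sum_i\|V_i\xi\|\,\|P_i\eta\|\le m\,\|\xi\|\,\|\eta\|$ gives $\frac\pi4M\le m$.

\smallskip
3. By items 1 and 2, we only have to show that \eqref{abs} implies $m(V)<\infty$. A finite lower semicontinuous seminorm on a Banach space is bounded. Apply this first to the sum in \eqref{abs} as a function of $f$, with $g$ fixed. Then apply it to the supremum of that sum over $\|f\|\le1$, as a function of $g$.
\end{proof}

\begin{cor}\label{RScor}
Let $\cE$ be an OBS of $\cK$, and let $T\in L(\cK,\hil)$ be surjective, with every $W_i=T(E_i)$ closed. If $T$ has a bounded right inverse $U$ such that
\[
\sum_i\|TP_{E_i}Uf\|\,\|P_ig\|<\infty\qquad\text{for all } f,g\in\hil ,
\]
then $\cP(T\cE)\ne\varnothing$. This holds under condition \eqref{rho}, and in that case
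\[
\kappa(T\cE)\le\frac{\|T\|^2}{\rho^2\,\gamma(T)^2}\,,
\]
which is the ratio of bounds given by \cite[Thm.~3.6]{RS}.
\end{cor}

\begin{proof}
The operators $V_i=TP_{E_i}U$ form a resolution, so the first assertion follows from Theorem \ref{general}. Assume \eqref{rho}, and take $U=T^*(TT^*)^{-1}$, so that $\|U\|=\gamma(T)^{-1}$. With $T_i=TP_{E_i}$, we have $V_i^*V_i\le\|T_i\|^2U^*P_{E_i}U$ and, if $T_i\ne0$, $P_i\le\gamma(T_i)^{-2}T_iT_i^*$. Since $\sum_iU^*P_{E_i}U=U^*U$ and $\sum_iT_iT_i^*=TT^*$, the Cauchy--Schwarz inequality gives $M(V)\le\rho^{-1}\|U\|\,\|T\|$.
\end{proof}

\begin{rem}\label{lines}
If $W_i=\C x_i$, then $V_if=\langle f,y_i\rangle x_i$ for some vectors $y_i$, and \eqref{abs} says that $\sum_i|\langle f,y_i\rangle\langle x_i,g\rangle|<\infty$ for all $f,g$. This is the unconditional convergence of $\sum_iV_if$, so for lines item 3 of Theorem \ref{general} is the characterization of \cite{Ts}. In higher dimension unconditional convergence is not enough. Indeed, $\sum_iTP_{E_i}Uf$ always converges unconditionally, while in \cite[Example 7.1]{RS} one has $\dim E_i=2$ and $\cP(T\cE)=\varnothing$.
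\end{rem}

\section{Trees and frames}

We now show that Theorem \ref{main} and Corollary \ref{borel} fail for infinite dimensional subspaces, even when all the projections $P_i$ commute.

\begin{teo}\label{tree}
There are a separable Hilbert space $\cK$, an OBS $\cE$ of $\cK$, and a norm continuous map $\tau\mapsto T_\tau$ from $\mathrm{Tr}$ to $\cB$, such that for every tree $\tau$:
\begin{enumerate}
\item $T_\tau$ is surjective and every $T_\tau(E_i)$ is closed.
\item The relation $\preceq$ of $T_\tau\cE$ does not depend on $\tau$, and $\kappa_0(T_\tau\cE)=\kappa_\infty(T_\tau\cE)=1$.
\item $\kappa(T_\tau\cE)=1$ if $\tau$ has a branch, and $\cP(T_\tau\cE)=\varnothing$ otherwise.
\end{enumerate}
Consequently, there is no coanalytic set $\mathcal Z\subseteq\cB$, and in particular no Borel set, such that
\[
T\in\mathcal Z\iff\cP(T\cE)\ne\varnothing
\]
for all surjective $T\in\cB$ with every $T(E_i)$ closed.
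\end{teo}

\begin{proof}
Let $\Sigma$ be the set of nonempty finite sequences of positive integers, and let $\cA$ be the set of nonempty finite antichains in $\Sigma$. Let $\tau_0$ consist of the empty sequence and all $s\in\Sigma$ whose length is at most their first entry. This tree has no branch, and it has infinitely many elements of each length $n\ge1$. For $\tau\in\mathrm{Tr}$ put $\bar\tau=\tau\cup\tau_0$. A branch of $\bar\tau$ has only finitely many initial segments in $\tau_0$, so $\tau$ and $\bar\tau$ have the same branches.

Identify $\hil$ with $\ell^2(\Lambda)$, where $\Lambda=\N\sqcup\cA$, and let $\{\delta_\lambda\}$ be its canonical basis. We index the subspaces by the countable set $I=\Sigma\sqcup\cA$. Put $W_i=\ell^2(\Lambda_i)$, where $\Lambda_\alpha=\{\alpha\}$ for $\alpha\in\cA$ and, for $s\in\Sigma$,
\[
\Lambda_s=\begin{cases}\{\alpha\in\cA:s\in\alpha\}\cup\{|s|\}&\text{if } s\in\bar\tau,\\ \{\alpha\in\cA:s\in\alpha\}&\text{if } s\notin\bar\tau.\end{cases}
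\]

\smallskip
1. Fix a bijection $\nu:I\to\N$. To each $\lambda\in\Lambda$ assign an index $i(\lambda)$ with $\lambda\in\Lambda_{i(\lambda)}$, as follows: $i(\alpha)=\alpha$, and $i(n)=(n,\dots,n)\in\tau_0$, of length $n$. Let $D_i$ be the diagonal operator whose entry at $\lambda$ is $0$ if $\lambda\notin\Lambda_i$, is $1$ if $i=i(\lambda)$, and is $2^{-\nu(i)}$ otherwise. Then $R(D_i)=W_i$ and $\one\le\sum_iD_i^2\le\frac43\one$.

Let $\cK=\bigoplus_{i\in I}\hil$, let $E_i$ be its $i$-th summand, and put $T_\tau((f_i)_i)=\sum_iD_if_i$. Then $T_\tau T_\tau^*=\sum_iD_i^2$, so $T_\tau\in\cB$ is surjective, and $T_\tau(E_i)=W_i$. Moreover,
\[
\|T_\tau-T_{\tau'}\|\le\sum_{s\in\Sigma\cap(\tau\triangle\tau')}2^{-\nu(s)},
\]
which gives the continuity.

\smallskip
2. Write $X(\lambda)=\langle X\delta_\lambda,\delta_\lambda\rangle$. We claim that $X\preceq Y$ if and only if $X(\lambda)\le Y(\lambda)$ for all $\lambda$. The ``if'' part is clear. Conversely, let $X\preceq Y$. For $\lambda=\alpha\in\cA$, use the subspace $W_\alpha$. For $\lambda=n\in\N$, let $s$ run through distinct elements of $\tau_0$ of length $n$. Each $\alpha\in\cA$ contains only finitely many of them, so $P_s\to\delta_n\otimes\delta_n$ strongly, and $X(n)\le Y(n)$. This proves the claim, and it follows that $\kappa_0=1$.

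Under \eqref{test} we have $X_n(\lambda)\to0$ for each $\lambda$, and $X_n(\lambda)\le Z(\lambda)+Y_n(\lambda)$. So $\limsup_n\tr X_n\le1+\sum_{\lambda\notin F}Z(\lambda)$ for every finite $F\subseteq\Lambda$, and $\kappa_\infty\le1$. The choice $Z=0$, $X_n=Y_n=\delta_n\otimes\delta_n$ gives equality.

\smallskip
3. Suppose that $\tau$ has a branch, and let $b\subseteq\Sigma$ be the set of its nonempty initial segments. An antichain contains at most one element of $b$. So the sets $\Lambda_s$ with $s\in b$, together with the sets $\Lambda_\alpha$ with $\alpha\cap b=\varnothing$, form a partition of $\Lambda$. By Lemma \ref{zero}, $\kappa=1$.

Conversely, suppose that \eqref{FS} holds, and put $c_s=w_s^2$. Testing with $\delta_n$ and with $\delta_\alpha$, we get
\begin{equation}\label{constraints}
\sum_{s\in\bar\tau,\ |s|=n}c_s\ge A\quad(n\ge1),\qquad\sum_{s\in\alpha}c_s\le B\quad(\alpha\in\cA).
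\end{equation}
The second inequality extends to infinite antichains. For a finite sequence $t$ and $n>|t|$, let
\[
\sigma_n(t)=\sum\{c_s:\ s\in\bar\tau,\ |s|=n,\ s\text{ extends } t\}\le B,\qquad\sigma(t)=\limsup_n\sigma_n(t).
\]
Then $\sigma(\varnothing)\ge A$, and $\sigma(t)>0$ implies $t\in\bar\tau$. To produce a branch, it suffices to show that $\sigma(t)>0$ implies $\sigma(t^\frown q)>0$ for some $q$.

Assume instead that $\sigma(t)=2\eps>0$ and that $\sigma(t^\frown q)=0$ for all $q$. For $n>|t|+1$ we have $\sigma_n(t)=\sum_q\sigma_n(t^\frown q)$. Hence, for every $p$, there are $n$ and $p'>p$ with $\sum_{p<q\le p'}\sigma_n(t^\frown q)>\eps$. By induction we obtain $0=p_0<p_1<\cdots$ and $n_1,n_2,\dots$ such that each set
\[
\alpha_l=\{s\in\bar\tau:\ |s|=n_l,\ s\text{ extends } t^\frown q\text{ for some } q\in(p_{l-1},p_l]\}
\]
satisfies $\sum_{s\in\alpha_l}c_s>\eps$. The sets $\alpha_l$ are disjoint, and their union is an antichain. This contradicts \eqref{constraints}. So $\bar\tau$ has a branch, and so does $\tau$.

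\smallskip
Finally, if a coanalytic set $\mathcal Z$ as in the statement existed, its preimage under $\tau\mapsto T_\tau$ would be coanalytic. By items 1 and 3 this preimage is the set of trees with a branch, which is not coanalytic.
\end{proof}

\begin{rem}
The operator $T_{\tau_0}$ is an explicit example with $\kappa_0=\kappa_\infty=1$ and no admissible weights. The theorem also rules out any exact criterion obtained from Borel quantities, such as $\|TP_{E_i}\|$ and $\gamma(TP_{E_i})$, by countably many suprema, infima and limits. In this sense the existential quantifier in item 3 of Theorem \ref{general} cannot be avoided.
\end{rem}

\section{Examples}

The first example explains the obstructions found in \cite{RS} in terms of $\kappa_\infty$.

\begin{exa}
Suppose that there are $g\in\hil$ and unit vectors $f_n$ such that $\|P_if_n\|\le\|P_ig\|$ for all $i,n$, and $\lim_nP_if_n=0$ for all $i$. For every $t>0$, the operators $X_n=t\,f_n\otimes f_n$, $Z=t\,g\otimes g$ and $Y_n=0$ satisfy \eqref{test}. So $\kappa_\infty=\infty$. For the sequence $W_k=\sspan\{e_1,e_{k+1}\}$ of \cite[Example 7.1]{RS}, take $g=e_1$ and $f_n=e_{n+1}$. For the minimal sequence of \cite[Example 7.3]{RS}, take $g=\sum_k2^{(1-k)/2}e_{2k}$ and $f_n=e_{2n-1}$.
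\end{exa}

Next we show that neither constant can be dropped from the formula $\kappa=\max\{\kappa_0,\kappa_\infty\}$.

\begin{exa}\label{two}
Let $u,v$ be unit vectors in $\C^2$ with $|\langle u,v\rangle|=\theta\in(0,1)$, and put $\beta=(1+\theta)/(1-\theta)$. For $a,b>0$, the matrix $a\,u\otimes u+b\,v\otimes v$ has trace $a+b$ and determinant $ab(1-\theta^2)$. So the ratio of its eigenvalues is at least $\beta$, with equality when $a=b$. Let $u_p,v_p$ be the copies of $u,v$ in $\sspan\{e_{2p-1},e_{2p}\}$.
\begin{enumerate}
\item For the lines spanned by $u_1,v_1,e_3,e_4,\dots$ we have $\kappa=\beta$. Under \eqref{test}, $\tr(Q_2X_n)\to0$, and the argument of item 2 of Theorem \ref{tree} applies to the other coordinates. So $\kappa_\infty\le1$ and $\kappa_0=\beta$.
\item For $W_n=R(Q_n)$ we have $\kappa_0=1$, because $Q_n\to\one$ strongly. But every $W_n$ contains $e_1$, so the upper bound in \eqref{FS} forces $\sum w_n^2<\infty$. Then $\sum w_n^2Q_n$ is compact, and $\kappa=\kappa_\infty=\infty$. Thus the direct analogue of finite dimensional duality, $\kappa=\kappa_0$, is false.
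\item Add the lines $\C u_p$ and $\C v_p$, $p\in\N$, to the sequence of item 2. Still $\kappa_0=1$. The subspaces $R(Q_n)$ contribute a compact operator, which does not change the essential spectrum of the frame operator. Hence $\kappa=\beta$, and so $\kappa_\infty=\beta$.
\end{enumerate}
\end{exa}

If we take $Y_n=0$ in \eqref{DC}, we get a plain dominated convergence property: if $X_n\preceq Z$ for all $n$ and $\tr(P_iX_n)\to0$ for all $i$, then $\tr X_n\to0$. One might hope that this alone implies the existence of weights. It does not, even for lines.

\begin{exa}
Relabel the basis as $\{g\}\cup\{e_p,e_p':p\in\N\}$. Let $\cW$ consist of the lines spanned by the vectors
\[
k^{-1/2}g+\sum_{p=j}^m\big(\pm e_p\pm k^{1/2}e_p'\big),\qquad k,j,m\in\N,\quad j\le m,
\]
with all choices of signs. Averaging over the signs shows that $\cC$ contains
\[
D_{k,j,m}=k^{-1}g\otimes g+\sum_{p=j}^m\big(e_p\otimes e_p+k\,e_p'\otimes e_p'\big).
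\]
Let $F_j$ be the projection onto the closed span of $\{e_p,e_p':p\ge j\}$. Suppose that $X_n\preceq Z$ and that $\tr(P_iX_n)\to0$ for all $i$. Testing with $D_{k,j,m}$ and letting $m\to\infty$ gives
\[
\tr(F_jX_n)\le k^{-1}\tr Z+k\tr(F_jZ).
\]
Also $\tr((\one-F_j)X_n)\le\tr(D_{1,1,j}X_n)\to0$. Letting $n\to\infty$, then $j\to\infty$, and then $k\to\infty$, we obtain $\tr X_n\to0$. So the plain property holds.

On the other hand, for $t>0$ take $X_n=t\,e_n\otimes e_n$, $Y_n=e_n'\otimes e_n'$ and $Z=t^2g\otimes g$. Since $t\le t^2/k+k$ for every $k$, these operators satisfy \eqref{test}. Therefore $\kappa_\infty=\infty$ and $\cP(\cW)=\varnothing$.
\end{exa}

Finally, the infimum that defines $\kappa$ need not be attained.

\begin{exa}
Take the lines spanned by $e_1$, by $e_2+e_1/n$ for $n\in\N$, and by $e_p$ for $p\ge3$. Using $e_1$, the $e_p$, and a single vector $e_2+e_1/n$ with $n$ large, Lemma \ref{zero} gives $\kappa=1$. However, every frame operator $S$ of this sequence has $\langle Se_1,e_2\rangle>0$, so no admissible weights give a tight frame.
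\end{exa}

\end{document}
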